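\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\QG}{\mathbb{G}}
\newcommand{\QH}{\mathbb{H}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Pol}{\mathrm{Pol}}

\begin{document}

\title[Idempotent states on $U_q(2)$, $SU_q(2)$, and $SO_q(3)$]{An elementary proof of the classification of idempotent states on $U_q(2)$, $SU_q(2)$, and $SO_q(3)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Franz, Skalski and Tomatsu proved that for $0<|q|<1$ every idempotent state on $U_q(2)$, $SU_q(2)$ or $SO_q(3)$ is the Haar state of a quantum subgroup, and listed these states. We give a short proof which works directly with the defining relations and uses no classification of representations. It rests on one observation: the only generator that can have an unexpected kernel does not occur in the leading terms of the coproduct.
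\end{abstract}

\maketitle

\section{Introduction}

The coproduct $\Delta$ of a compact quantum group turns its state space into a semigroup under the convolution $\lambda\star\mu=(\lambda\otimes\mu)\circ\Delta$. A state $\phi$ is called \emph{idempotent} if
\[
\phi\star\phi=\phi .
\]
Haar states of quantum subgroups have this property, and one may ask whether there are other examples.

On a classical compact group there are none, by a theorem of Kawada and It\^o \cite{KI}. Pal \cite{Pal} found others on the Kac--Paljutkin quantum group, and a general theory was developed by Franz and Skalski \cite{FS}. Franz, Skalski and Tomatsu \cite{FST} then showed that the classical answer persists for $U_q(2)$, $SU_q(2)$ and $SO_q(3)$ when $0<|q|<1$, recovering along the way Podle\'s' lists of quantum subgroups \cite{Pod}. See \cite{Sal} for a survey.

The argument of \cite{FST}, which is the only one we have found in the literature, is based on representation theory. It uses the list of irreducible representations of $U_q(2)$, explicit expressions for their matrix coefficients, the spectrum of $c^*c$ for the off-diagonal generator $c$, faithfulness and explicit values of Haar states, and Choi's theorem on multiplicative domains.

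Here we prove the same classification without any of these. Let $\Omega$ be the GNS vector of an idempotent state $\phi$ on $U_q(2)$, whose generators are $a,c,v$, and let $E=(\id\otimes\phi)\circ\Delta$. If $c\Omega=0$, then $\phi$ lives on the torus. If $c\Omega\neq0$, then no word avoiding the letter $a$ can annihilate $\Omega$. But any element of the range of $E$, other than a Laurent polynomial in $v$, would produce such a word as a leading term of a coproduct. So the range of $E$ consists of Laurent polynomials in $v$, and this forces $\phi$ to be a Haar state.

Several ingredients are borrowed. Lemma \ref{general} is known, and we include its short proof. The use of the squared antipode, the division into two cases according to the value of $\phi(c^*c)$, and the reductions in Section 5 come from \cite{FST}; for the general role of the squared antipode see also \cite{Chi}. The new part is Lemmas \ref{words} and \ref{key}, which replace the analysis of matrix coefficients by an elementary version of the familiar passage to a highest weight vector. The other results of \cite{FST} (the null space criterion for Haar idempotents, the semigroup case $q=0$, and coamenability) are neither used nor reproved.

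The plan is as follows. Section 2 fixes notation and Section 3 contains the one general lemma we need. Section 4 proves the main result, Theorem \ref{main}, which is \cite[Theorem 4.7]{FST}. Section 5 derives the statements for $SU_q(2)$ and $SO_q(3)$.

\section{Notation and preliminaries}

Throughout, $q$ is real and $0<|q|<1$. For $q=1$ the three quantum groups are classical and the Kawada--It\^o theorem gives the classification.

\subsection{Compact quantum groups}
We use the basic notions of \cite{Wor}. The $C^*$-algebra $C(\QG)$ of a compact quantum group contains a dense Hopf $*$-algebra $\Pol(\QG)$. It is spanned by the entries of \emph{unitary representations}, that is, of unitary matrices $U$ with $\Delta(U_{ij})=\sum_kU_{ik}\otimes U_{kj}$. The antipode satisfies $S(U_{ij})=U_{ji}^*$. The Haar state $h_\QG$ is characterised by $h_\QG\star\mu=\mu\star h_\QG=h_\QG$ for all states $\mu$.

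A \emph{quantum subgroup} $\QH$ of $\QG$ is given by a surjective $*$-homomorphism $\pi:C(\QG)\to C(\QH)$ intertwining the coproducts. A state $\psi$ on $C(\QH)$ is then idempotent if and only if $\psi\circ\pi$ is. In particular $h_\QH\circ\pi$ is idempotent. We call it the state \emph{induced} by $\QH$.

\subsection{The compact quantum group $U_q(2)$}
The $*$-algebra $\A=\Pol(U_q(2))$ is generated by a central unitary $v$ and two elements $a,c$ subject to
\begin{equation}\label{rel}
ac=qca,\quad ac^*=qc^*a,\quad cc^*=c^*c,\quad a^*a+c^*c=aa^*+q^2c^*c=1,
\end{equation}
and $C(U_q(2))$ is its enveloping $C^*$-algebra \cite{Wys,FST}. The coproduct is defined by declaring $v$ and $\left(\begin{smallmatrix}a&-qc^*v^*\\ c&a^*v^*\end{smallmatrix}\right)$ to be unitary representations. Thus $\Delta(v)=v\otimes v$ and
\begin{equation}\label{cop}
\begin{aligned}
\Delta(a)&=-q\,c^*v^*\otimes c+a\otimes a, &\qquad \Delta(a^*)&=a^*\otimes a^*-q\,cv\otimes c^*,\\
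\Delta(c)&=a^*v^*\otimes c+c\otimes a, &\qquad \Delta(c^*)&=c^*\otimes a^*+av\otimes c^*.
\end{aligned}
\end{equation}
The automorphism $S^2$ fixes $a,a^*,v,v^*$, while $S^2(c)=q^2c$ and $S^2(c^*)=q^{-2}c^*$.

Adding the relation $c=0$ leaves two commuting unitaries $a,v$ and defines the subgroup $\T^2$, with quotient map $\pi_{\T^2}$. Adding instead the relation $v^n=1$, for an integer $n\geq0$, defines a quantum subgroup $\QG_n$, with quotient map $\pi_n$ and Haar state $h_n$. Here $\QG_0=U_q(2)$ and $\QG_1=SU_q(2)$, and for $n\ge1$ the quantum group $\QG_n$ is the twisted product $SU_q(2)\ltimes_\sigma\Z_n$ of \cite{FST}.

\subsection{Words}
A \emph{word} is a product of the six \emph{letters} $a,a^*,c,c^*,v,v^*$. Its \emph{type} is $(i,j,r)\in\Z^3$, where $i$ is the number of letters $a$ minus the number of letters $a^*$, and $j$ and $r$ are defined in the same way from $c$ and $v$. We call $j$ the \emph{degree}, and write $\A_{i,j,r}$ for the span of the words of type $(i,j,r)$.

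By \eqref{rel}, any two letters other than the pair $a,a^*$ commute up to a non-zero scalar, and $aa^*$ and $a^*a$ are polynomials in $c^*c$. Hence
\begin{equation}\label{normal}
\A_{i,j,r}=a^ic^jv^r\,\C[c^*c],
\end{equation}
where a negative exponent denotes a power of the adjoint.

\section{Idempotent states on compact quantum groups}

Let $\phi$ be an idempotent state on a compact quantum group $\QG$. We let $C(\QG)$ act on the GNS space of $\phi$, with cyclic unit vector $\Omega$, and omit the representation from the notation. On $\Pol(\QG)$ define
\[
E=(\id\otimes\phi)\circ\Delta .
\]
This map commutes with the involution. Coassociativity and idempotence give
\begin{equation}\label{E}
E^2=E,\qquad \phi\circ E=\phi,\qquad (\id\otimes E)\circ\Delta=\Delta\circ E .
\end{equation}

The first assertion below, and its proof, are from \cite[Section 3]{FS}. The second is also known (compare \cite[Section 2]{SS}); we prove it by the column argument found in \cite[Lemma 4.4]{FST}.

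\begin{lemma}\label{general}
For all $x\in\Pol(\QG)$ we have $\phi(S(x))=\phi(x)$ and $E(x)\Omega=\phi(x)\Omega$.
\end{lemma}

\begin{proof}
It suffices to treat the entries of a unitary representation $U$. The matrix $P=(\phi(U_{ij}))$ is an idempotent contraction, hence an orthogonal projection. After conjugating $U$ by a scalar unitary matrix, we may assume that $P$ is diagonal. Then $\phi(S(U_{ij}))=\overline{P_{ji}}=\phi(U_{ij})$, and $E(U_{ij})=P_{jj}U_{ij}$.

If $P_{jj}=0$, both $E(U_{ij})$ and $\phi(U_{ij})$ vanish. If $P_{jj}=1$, then
\[
\langle\Omega,U_{jj}\Omega\rangle=1=\sum_i\|U_{ij}\Omega\|^2,
\]
which forces $U_{ij}\Omega=\delta_{ij}\Omega=\phi(U_{ij})\Omega$ for all $i$.
\end{proof}

\section{Idempotent states on $U_q(2)$}

In the following three lemmas $\phi$ is an idempotent state on $U_q(2)$, and $E$ and $\Omega$ are as in Section 3.

\begin{lemma}\label{graded}
The algebra $\A$ is the direct sum of the spaces $\A_{i,j,r}$, and $E$ maps each of them into itself. If $j\neq0$, then $\phi$ vanishes on $\A_{i,j,r}$.
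\end{lemma}

\begin{proof}
For $(s,t)\in\T^2$ let $\chi$ be the character $a\mapsto s$, $c\mapsto0$, $v\mapsto t$, and put $L_{s,t}=(\chi\otimes\id)\circ\Delta$. This $*$-homomorphism multiplies $a,c,v$ by $s,\bar s\bar t,t$ respectively. So on $\A_{i,j,r}$ the maps $S^2$ and $L_{s,t}$ act as the scalars
\[
q^{2j}\qquad\text{and}\qquad s^{i-j}t^{r-j}.
\]
As $(s,t)$ varies, these scalars determine $(i,j,r)$. Thus the $\A_{i,j,r}$ are the joint eigenspaces of these maps. Now $E$ commutes with $L_{s,t}$ by coassociativity. It commutes with $S^2$ because $\Delta\circ S^2=(S^2\otimes S^2)\circ\Delta$ and, by Lemma \ref{general}, $\phi\circ S^2=\phi$. The latter equality also gives the last assertion.
\end{proof}

\begin{lemma}\label{words}
If $c\Omega\neq0$, then $w\Omega\neq0$ for every word $w$ in the letters $a^*,c,c^*,v,v^*$.
\end{lemma}

\begin{proof}
Such a word is a non-zero multiple of $v^r(a^*)^ic^j(c^*)^k$ with $i,j,k\geq0$. A normal operator has the same kernel as its adjoint and its positive powers, so $c^j(c^*)^k\Omega\neq0$. The operator $v$ is unitary, and $a^*$ is injective because $aa^*=1-q^2+q^2a^*a\geq1-q^2>0$.
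\end{proof}

\begin{lemma}\label{key}
If $c\Omega\neq0$, then $E(\A)\subseteq\C[v,v^*]$.
\end{lemma}

\begin{proof}
By Lemma \ref{graded}, $E(\A)$ is spanned by elements $x=E(x)$ lying in a single space $\A_{i,j,r}$. Suppose that such an $x$ is not a multiple of $v^r$. By \eqref{normal}, after rescaling,
\[
x=w(c^*c)^m+\sum_{k<m}\lambda_k\,w(c^*c)^k,\qquad w=a^ic^jv^r .
\]
Let $N$ be the number of letters equal to $a$ or $c$ in the word $w(c^*c)^m$. If $N=0$, then $m=0$ and $x=w$ contains $a^*$ or $c^*$. In that case we replace $x$ by $x^*$, which is also fixed by $E$. So we may assume $N\geq1$.

Grade $\A\otimes\A$ by the degree of the second factor. In each formula of \eqref{cop}, the first summand has larger degree than the second. Its degree is $1$ for the letters $a,c$ and $0$ for $a^*,c^*$, and \emph{it does not contain the letter $a$}. The elements $\Delta(v)$ and $\Delta(v^*)$ have degree $0$ and do not contain $a$ either.

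Multiplying out, we see that the only term of degree $N$ in $\Delta(w(c^*c)^m)$ is the product of the first summands. For $k<m$, all terms of $\Delta(w(c^*c)^k)$ have degree at most $N-m+k<N$. Hence the degree $N$ component of $\Delta(x)$ is a non-zero multiple of
\[
y\otimes z,
\]
where $y$ and $z$ are words without the letter $a$, and $z$ has degree $N$. By Lemma \ref{words}, $y\neq0$ and $z\Omega\neq0$.

On the other hand, $\id\otimes E$ fixes $\Delta(x)$ by \eqref{E} and preserves the grading by Lemma \ref{graded}. So it fixes $y\otimes z$, that is, $E(z)=z$. Since $N\neq0$, Lemmas \ref{general} and \ref{graded} give
\[
z\Omega=E(z)\Omega=\phi(z)\Omega=0,
\]
a contradiction.
\end{proof}

\begin{theorem}\label{main}
Let $0<|q|<1$. The idempotent states on $U_q(2)$ are precisely:
\begin{enumerate}
\item the Haar state of $U_q(2)$;
\item the states $\psi\circ\pi_{\T^2}$ with $\psi$ an idempotent state on $C(\T^2)$, that is, the states induced by the closed subgroups of $\T^2$;
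\item the states induced by the quantum subgroups $SU_q(2)\ltimes_\sigma\Z_n$, $n\geq1$.
\end{enumerate}
\end{theorem}

\begin{proof}
The two descriptions in (2) agree by the Kawada--It\^o theorem \cite{KI}: the idempotent probability measures on a compact group are the Haar measures of its closed subgroups. All the listed states are induced by quantum subgroups, so they are idempotent. Conversely, let $\phi$ be an idempotent state.

\smallskip\noindent\emph{Case (i): $c\Omega=0$.}
For every word $w$, the element $cw$ is a multiple of $wc$, so $cw\Omega=0$. Thus $c$ acts as zero on the GNS space, and $\phi=\psi\circ\pi_{\T^2}$ for a state $\psi$, which is necessarily idempotent.

\smallskip\noindent\emph{Case (ii): $c\Omega\neq0$.}
We have $E(v^r)=\phi(v^r)v^r$ and $\phi(v^r)=\phi(v^r)^2$. As $v$ is unitary, $\phi(v^r)=1$ if and only if $v^r\Omega=\Omega$. The integers $r$ with this property form a subgroup $n\Z$ with $n\geq0$, and $\phi(v^r)=0$ for all other $r$. Being central, $v^n$ acts as the identity on the GNS space, so $\phi=\psi\circ\pi_n$ for a state $\psi$ on $C(\QG_n)$.

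Let $x\in\A$. By Lemma \ref{key}, $E(x)=E(E(x))$ is a linear combination of the $v^r$ with $r\in n\Z$. Therefore $\pi_n(E(x))$ is a scalar, and applying $\psi$ shows that this scalar is $\phi(x)$. Applying $h_n$ instead, we get
\[
\phi(x)=h_n\big(\pi_n(E(x))\big)=(h_n\star\psi)(\pi_n(x))=h_n(\pi_n(x)).
\]
By density $\phi=h_n\circ\pi_n$. This is the state in (1) if $n=0$, and one of the states in (3) if $n\geq1$.
\end{proof}

As usual, we identify two quantum subgroups if they define the same quotient of $\Pol(\QG)$.

\begin{corollary}\label{subgroups}
The proper quantum subgroups of $U_q(2)$ are the closed subgroups of $\T^2$ and the quantum groups $SU_q(2)\ltimes_\sigma\Z_n$, $n\geq1$.
\end{corollary}

\begin{proof}
The Haar state of any compact quantum group $\QH$ is faithful on $\Pol(\QH)$ \cite{Wor}. So a quantum subgroup $(\QH,\pi)$ is determined by the state $\phi$ that it induces, through $\A\cap\ker\pi=\{x\in\A:\phi(x^*x)=0\}$.
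\end{proof}

\section{Idempotent states on $SU_q(2)$ and $SO_q(3)$}

Write $\alpha=\pi_1(a)$ and $\gamma=\pi_1(c)$ for the generators of $C(SU_q(2))$. The relation $\gamma=0$ defines the subgroup $U(1)$, with quotient map $\rho:C(SU_q(2))\to C(U(1))$.

\begin{theorem}\label{su}
Let $0<|q|<1$. The idempotent states on $SU_q(2)$ are the Haar state and the states induced by $U(1)$ and by its subgroups $\Z_n$, $n\geq1$. The case $n=1$ gives the counit.
\end{theorem}

\begin{proof}
If $\phi$ is an idempotent state on $SU_q(2)$, then $\phi\circ\pi_1$ is an idempotent state on $U_q(2)$ with value $1$ at $v$. In Case (i) of the proof of Theorem \ref{main}, it is therefore induced by a closed subgroup of $\T^2$ on which $v=1$, that is, by a closed subgroup of $U(1)$. In Case (ii) we have $n=1$, so $\phi=h_1$.
\end{proof}

The algebra $C(SO_q(3))$ is the fixed point algebra of the automorphism $\vartheta$ of $C(SU_q(2))$ given by $\alpha\mapsto-\alpha$, $\gamma\mapsto-\gamma$, with the restricted coproduct. The map $\rho$ sends it onto the even functions on $U(1)$, which defines the subgroup $SO(2)\cong U(1)/\{\pm1\}$ of $SO_q(3)$.

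\begin{theorem}\label{so}
Let $0<|q|<1$. The idempotent states on $SO_q(3)$ are the Haar state and the states induced by the closed subgroups of $SO(2)$. All of them are restrictions of idempotent states on $SU_q(2)$. For odd $n$, the states induced by $\Z_n$ and $\Z_{2n}$ have the same restriction.
\end{theorem}

\begin{proof}
On generators one checks that $(\vartheta\otimes\id)\circ\Delta=\Delta\circ\vartheta=(\id\otimes\vartheta)\circ\Delta$. Hence the conditional expectation $F=\frac12(\id+\vartheta)$ onto $C(SO_q(3))$ satisfies $(F\otimes F)\circ\Delta=\Delta\circ F$. Every idempotent state $\phi$ on $SO_q(3)$ is thus the restriction of the idempotent state $\phi\circ F$ on $SU_q(2)$, to which Theorem \ref{su} applies.

The Haar state restricts to the Haar state. The state induced by a closed subgroup of $U(1)$ restricts to the state induced by its image in $U(1)/\{\pm1\}$. For odd $n$, the images of $\Z_n$ and $\Z_{2n}$ coincide.
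\end{proof}

The proof of Corollary \ref{subgroups} now yields the result of Podle\'s \cite{Pod}.

\begin{corollary}
For $0<|q|<1$, the proper quantum subgroups of $SU_q(2)$ and of $SO_q(3)$ are the closed subgroups of $U(1)$ and of $SO(2)$, respectively.
\end{corollary}

\end{document}
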